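\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\crit}{\operatorname{crit}}
\newcommand{\wdt}{\operatorname{wd}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ol}{\overline}
\newcommand{\bsl}{\setminus}
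\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Non-compact topological graphs]{Local conjugacy and tensor algebras of non-compact topological graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Davidson and Roydor classified the tensor algebras of compact topological graphs over a base of dimension at most one by local conjugacy. We prove this for all graphs with $\sigma$-compact edge space, and restrict the dimension only on the edges of finite multiplicity greater than one. Up to dimension three, local conjugacy together with a determinant is a complete invariant. Both bounds are sharp. We also find all manifolds over which local conjugacy alone is a complete invariant.
\end{abstract}

\maketitle

\section{Introduction}

Katsura's topological graphs \cite{K} are a common generalization of directed graphs and dynamical systems. Each of them gives a C*-correspondence, and hence a tensor algebra in the sense of Muhly and Solel \cite{MS}. The classification problem asks for a condition on two graphs which is equivalent to isomorphism of these algebras.

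For countable directed graphs the condition is isomorphism of the graphs, by work of Kribs and Power \cite{KP}, Solel \cite{Sol} and Katsoulis and Kribs \cite{KK}. For multivariable dynamical systems, Davidson and Katsoulis \cite{DK} showed that piecewise conjugacy is necessary, and that it is sufficient for at most three maps or in dimension at most one. Davidson and Roydor \cite{DR} introduced the corresponding notion of local conjugacy for topological graphs. They proved that it is necessary for compact graphs, and sufficient for compact graphs whose base has dimension at most one. They also proposed a definition for non-compact graphs, but did not treat that case.

Later, Katsoulis and Ramsey \cite{KR} showed that for multivariable systems, completely isometric isomorphism amounts to unitary equivalence of the correspondences. Bilich \cite{B} found piecewise conjugate systems on a two dimensional space with non-isomorphic tensor algebras. Frausino, Ng and Sims \cite{FNS} asked what must be added to local conjugacy to make the correspondences isomorphic. Kettner \cite{Ket} answered this under a constant rank hypothesis, and exhibited a covering with a non-trivial associated vector bundle. When there is no left action, Robert and Tikuisis \cite{RT} classified countably generated Hilbert modules over spaces of dimension at most three by their restrictions to the sets of constant rank.

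In this paper we assume only that the edge spaces are $\sigma$-compact. This includes all compact graphs and all second countable graphs. We show in Theorem~\ref{T:main} that in dimension at most one, local conjugacy classifies the tensor algebras up to bounded or completely isometric isomorphism. In dimension at most three they are classified by local conjugacy together with a \emph{determinant}, which is a continuous alternating function on bijections between parallel edges. This answers the question of \cite{FNS} in that range. In both statements the dimension is measured only on the edges of finite multiplicity greater than one, so the base may even be infinite dimensional. If one range map is proper, as is assumed in \cite{DR}, then algebraic isomorphism is equivalent as well. Section~\ref{S:examples} shows that the bounds one and three cannot be raised, and that neither $\sigma$-compactness nor, in the last assertion, properness can be omitted. Finally, Theorem~\ref{T:manifold} says that local conjugacy is a complete invariant for all graphs over a connected manifold exactly when the manifold has dimension at most two and is not a closed non-orientable surface.

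The necessity of the invariants is proved with characters and two dimensional nest representations, following \cite{DK,DR}; we express the latter as derivations. Most of the work is in the converse. Without compactness the source map need not be a covering, and its fibres may jump in size or be infinite. So there are no transition permutations to modify as in \cite{DR}. Instead we construct an infinite matrix of continuous functions, attending alternately to its columns and to its rows, and then take a polar decomposition. Determinants of blocks were used as an obstruction in \cite{B}, and the bound three is the one that appears in \cite{RT}.

\section{Preliminaries}

A topological graph $E=(E^0,E^1,r,s)$ consists of locally compact Hausdorff spaces $E^0$ and $E^1$, a continuous map $r:E^1\to E^0$ and a local homeomorphism $s:E^1\to E^0$. We do not assume that $r$ is proper. Put $E^1_{v,w}=r^{-1}(v)\cap s^{-1}(w)$. We say that an edge $e$ lies \emph{over} $s(e)$. For $u$ near $s(e)$, we write $e(u)$ for the value at $u$ of the local inverse of $s$ through $e$. A \emph{slice} is a subset of an open set on which $s$ is injective. A compact set $P\subset E^1$ is a finite union of compact slices, so its \emph{width}
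\[ \wdt(P)=\max_v |P\cap s^{-1}(v)| \]
is finite. Moreover, by compactness,
\begin{equation}\label{E:near}
 P\cap s^{-1}(u)\subset\{e(u): e\in P\cap s^{-1}(v)\}\quad\text{for $u$ near $v$.}
\end{equation}

The correspondence $\X(E)$ over $\rC_0(E^0)$ is the completion of $\rC_c(E^1)$, with
\[ (gxh)(e)=g(r(e))x(e)h(s(e)),\qquad \langle x,y\rangle(v)=\sum_{s(e)=v}\ol{x(e)}y(e). \]
Its elements are continuous functions on $E^1$, and its fibre at $v$ is the quotient $\ell^2(s^{-1}(v))$. The tensor power $\X(E)^{\otimes n}$ is the correspondence of the paths $e_1\cdots e_n$, where $s(e_i)=r(e_{i+1})$; see \cite{K}. If $x\in\X(E)^{\otimes n}$ and $\mu$ is a square summable function on the paths with a given source, we put $[x,\mu]=\sum_p x(p)\mu(p)$. Thus $|[x,\mu]|\le\|x\|\,\|\mu\|$.

The tensor algebra $\T(E)_+$ is the closed algebra generated by $\rC_0(E^0)$ and $\X(E)$, acting on the left of the Fock module $\bigoplus_{n\ge0}\X(E)^{\otimes n}$. Unitarily equivalent correspondences have completely isometrically isomorphic tensor algebras. The gauge action gives each $A\in\T(E)_+$ Fourier coefficients $A_n\in\X(E)^{\otimes n}$ with $\|A_n\|\le\|A\|$, and $A$ is the Ces\`aro sum of $\sum A_n$. We have
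\begin{equation}\label{E:product}
 (AB)_n(e_1\cdots e_n)=\sum_{j=0}^n A_j(e_1\cdots e_j)B_{n-j}(e_{j+1}\cdots e_n),
\end{equation}
where the two empty paths are read as $r(e_1)$ and $s(e_n)$.

\begin{lemma}\label{L:functional}
Let $\ell$ be a bounded functional on $\X(E)$ such that $\ell(gxh)=g(v)\ell(x)h(w)$. Then $\ell=[\,\cdot\,,\mu]$ for a unique $\mu\in\ell^2(E^1_{v,w})$, and $\|\mu\|=\|\ell\|$.
\end{lemma}

\begin{proof}
The infimum of $\|xh\|$ over $h$ with $h(w)=1$ is the norm of $x$ in $\ell^2(s^{-1}(w))$. So $\ell$ is given by a vector $\mu$ of the same norm in that space. The left action forces $\mu(e)=0$ when $r(e)\ne v$.
\end{proof}

Dimension means covering dimension. Besides the finite closed sum theorem, we use two standard facts \cite{Eng} about a compact subset $T$ of a locally compact Hausdorff space.
\begin{enumerate}[(F1)]
\item If $\dim T\le3$ and an open cover of $T$ is given, then $T$ is a finite union of compact sets $T_j$ having compact neighbourhoods $N_j$, each inside a member of the cover, such that no point lies in more than four of the $N_j$.
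\item If $\dim T<2c$, then the nowhere zero functions are dense in $\rC(T,\bC^c)$.
\end{enumerate}

\section{The base space}

No countability assumption is made in this section or the next. Let $\M(E)$ be the character space of $\T(E)_+$. Since $\rC_0(E^0)$ contains an approximate identity for $\T(E)_+$, each character restricts to evaluation at a vertex $v$. Let $\M(E)_v$ be the corresponding fibre of $\M(E)$.

For $z\in\ell^2(E^1_{v,v})$ with $\|z\|<1$, formula \eqref{E:product} shows that
\[ \theta_{v,z}(A)=A_0(v)+\sum_{n\ge1}[A_n,z^{\otimes n}] \]
is a character. We call these characters \emph{interior}. If $\|z\|=1$, the characters $\theta_{v,tz}$ converge on polynomials as $t\uparrow1$, and so converge weak-$*$ to a character $\theta_{v,z}$. By Lemma~\ref{L:functional}, these are all the elements of $\M(E)_v$.

\begin{lemma}\label{L:base}
Let $\gamma:\T(E)_+\to\T(F)_+$ be an algebraic isomorphism. There is a homeomorphism $\tau:E^0\to F^0$ such that $\theta\mapsto\theta\gamma$ carries $\M(F)_{\tau(v)}$ onto $\M(E)_v$ and preserves interior characters.
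\end{lemma}

\begin{proof}
The map $\theta\mapsto\theta\gamma$ is a weak-$*$ homeomorphism. It is also isometric for the Gleason metric
\[ \sup\big\{|\theta(A)-\theta'(A)| : |\chi(A)|\le1\text{ for every character }\chi\big\}. \]
In this metric, different fibres are at distance at least $1$. Suppose that $\|z\|=1$. Choose contractions $g\in\rC_0(E^0)$ and $x\in\X(E)$ with $g(v)=1$ and $x|_{s^{-1}(v)}=\bar z$. The powers of $(g+x)/2$ equal $1$ at $\theta_{v,z}$ and tend to $0$ at every other point of $\M(E)_v$. So $\theta_{v,z}$ is isolated. If $0<\|z\|<1$, then $t\mapsto\theta_{v,tz}(A)$ is analytic for $|t|<1/\|z\|$. By Cauchy's estimates, $t\mapsto\theta_{v,tz}$ is a metrically continuous path from $\theta_{v,0}$ to $\theta_{v,z}$.

Hence the metric components with more than one point are the sets of interior characters at vertices which carry a loop. Their weak-$*$ closures are the fibres at those vertices. Each remaining character is interior and forms a fibre by itself. So fibres and interior characters are preserved, and we obtain a bijection $\tau$. It is continuous because $\tau(v)$ is the vertex of $\theta_{v,0}\gamma^{-1}$. The same applies to $\tau^{-1}$.
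\end{proof}

\begin{theorem}\label{T:auto}
If $r_E$ is proper, then every algebraic isomorphism $\gamma:\T(E)_+\to\T(F)_+$ is bounded.
\end{theorem}

\begin{proof}
By \eqref{E:product}, each path $f_1\cdots f_n$ in $F$ gives a bounded upper triangular representation
\[ B\mapsto\big[B_{j-i}(f_{i+1}\cdots f_j)\big]_{0\le i\le j\le n} \]
whose diagonal entries are characters $\theta_{u,0}$. These representations separate points. By the closed graph theorem and Lemma~\ref{L:base}, it suffices to show that a homomorphism $\rho$ from $\T(E)_+$ into the upper triangular matrices is bounded if its diagonal entries are interior characters.

The functions vanishing at the vertices of these characters form a closed ideal $J$ of finite codimension in $\rC_0(E^0)$. Since $J=J^2$ and $\rho(J)$ is nilpotent, $\rho(J)=0$. So $\rho$ is bounded on $\rC_0(E^0)$.

Let $\theta=\theta_{v,z}$ be the first diagonal entry. By induction on the size, all rows of $\rho$ but the first are bounded. If $B$ is in the unitization and $\theta(B)=0$, then the first column of $\rho(B)$ is zero. Hence $A\mapsto\rho(BA)$ is bounded.

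Take $g\in\rC_c(E^0)$ with $0\le g\le1=g(v)$. As $r^{-1}(\supp g)$ is compact, there are finitely many $x_i\ge0$ in $\rC_c(E^1)$, supported in slices, with $\sum x_i^2\le1$ and with equality on that set. Define bounded operators on $\T(E)_+$ by
\[ S_iA=x_i^*g(A-A_0),\qquad S=\sum\theta(x_i)S_i. \]
Since $g\xi=\sum x_i\langle x_i,g\xi\rangle$ for $\xi\in\X(E)$, we have $g(A-A_0)=\sum x_iS_iA$. Therefore
\[ (I-S)A=(1-g)A+gA_0+\sum\big(x_i-\theta(x_i)\big)S_iA, \]
and so $\rho\circ(I-S)$ is bounded. Put $y=\sum\ol{\theta(x_i)}x_i$. Each $x_i$ is non-zero on at most one edge over each vertex, so $\|y\|^2\le\sum|\theta(x_i)|^2\le\|z\|^2$. Now
\[ S^nA=(y^*g)^n(A-A_0-\dots-A_{n-1}), \]
whence $\|S^n\|\le(n+1)\|z\|^n$. Thus $I-S$ is invertible and $\rho$ is bounded.
\end{proof}

\section{Local conjugacy and determinants}

Fix a homeomorphism $\tau:E^0\to F^0$, and use it to identify the two base spaces. As in \cite{DR}, edges $e,e'\in E^1\sqcup F^1$ are \emph{equivalent}, written $e\sim e'$, if they lie over the same vertex $v$ and $r(e(u))=r(e'(u))$ for all $u$ near $v$. We write $[e]_E$ and $[e]_F$ for the parts of the class of $e$ in $E^1$ and $F^1$.

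\begin{definition}
The map $\tau$ is a \emph{local conjugacy} if $[e]_E$ and $[e]_F$ have the same cardinality for every $e\in E^1\sqcup F^1$.
\end{definition}

\begin{remark}
For proper range maps this is the notion of \cite[Definition~4.3 and Remark~4.4]{DR}. There one asks, for each vertex $v$ and relatively compact open set $O$, for a neighbourhood $V$ of $v$ and a homeomorphism of $r_E^{-1}(O)\cap s_E^{-1}(V)$ onto $r_F^{-1}(O)\cap s_F^{-1}(V)$ preserving $r$ and $s$. Such a map carries $[e]_E$ onto $[e]_F$. Conversely, pair off equivalent edges of $E$ and $F$ among the finitely many over $v$ with range in $\ol O$. By \eqref{E:near}, moving these pairs along local inverses of $s$ gives the required homeomorphism.
\end{remark}

The \emph{multiplicity} of $e\in E^1$ is $m(e)=|[e]_E|$, and similarly in $F$. Distinct equivalent edges remain distinct and equivalent over nearby vertices. So $\{m>N\}$ is open for each integer $N$. We call $e$ \emph{critical} if $2\le m(e)<\infty$, and put
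\[ \crit E=\sup\{\dim T : T\subset E^1\text{ is a compact set of critical edges}\}. \]
The sum theorem shows that $\crit E\le\dim E^0$, and that $\crit E=\crit F$ when the graphs are locally conjugate.

Let $\tau$ be a local conjugacy. A \emph{matching} over $v$ is a set of pairs $\pi=\{(f_j,e_j):1\le j\le n\}$, with $f_j\in F^1$, $e_j\in E^1$ and $f_j\sim e_j$, whose $2n$ edges are distinct and form a union of classes over $v$. For $u$ near $v$, put $\pi(u)=\{(f_j(u),e_j(u))\}$. This need not be a matching, because classes can acquire new edges.

\begin{definition}
A \emph{determinant} for $\tau$ is a function $d$ from the matchings to the circle $\bT$ such that:
\begin{enumerate}[(D1)]
\item interchanging two equivalent edges $f_i,f_j$ changes the sign of $d(\pi)$;
\item $d(\pi\cup\pi')=d(\pi)d(\pi')$ for matchings over the same vertex with no common edge;
\item $d(\pi(u))\to d(\pi)$ as $u\to v$ through vertices for which $\pi(u)$ is a matching.
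\end{enumerate}
\end{definition}

For example, let $E^1$ and $F^1$ be $n$-fold coverings of the base, with $r=s$. Then a determinant is an isomorphism between the complex line bundles defined by the signs of the two monodromies. In general the classes merge and grow as the vertex moves, and (D2) and (D3) relate classes of different sizes.

Put
\[ Y=\{(f,e)\in F^1\times E^1:s(f)=s(e)\},\qquad R=\{(f,e)\in Y:f\sim e\}. \]
Then $R$ is the interior in $Y$ of the set where $r(f)=r(e)$. A \emph{kernel} is a continuous function $k:Y\to\bC$ which vanishes off $R$. Over each vertex it is a matrix, with rows indexed by edges of $F$ and columns by edges of $E$, and it has one diagonal block for each class. For a matching $\pi$, put
\[ \Delta_k(\pi)=\det[k(f_i,e_j)]. \]
If all finite blocks of $k$ are invertible, then $\Delta_k/|\Delta_k|$ is a determinant.

We will obtain a kernel by differentiating an isomorphism. Let $\theta=\theta_{v,z}$ and $\theta'=\theta_{w,z'}$ be interior characters, with $\theta=\theta'$ if $v=w$. Let $\Der(\theta,\theta')$ be the space of bounded functionals on $\T(E)_+$ with $\partial(AB)=\theta(A)\partial(B)+\partial(A)\theta'(B)$. It contains $\theta-\theta'$. By \eqref{E:product} it also contains, for each $\mu\in\ell^2(E^1_{v,w})$, the functional
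\[ \partial_\mu(A)=\sum_{i,j\ge0}[A_{i+j+1},z^{\otimes i}\otimes\mu\otimes z'^{\otimes j}]. \]

\begin{lemma}\label{L:der}
Each $\partial\in\Der(\theta,\theta')$ equals $c(\theta-\theta')+\partial_\mu$ for a unique $\mu$. Here we take $c=0$ if $v=w$, and otherwise $c=\partial(g)$ for any $g\in\rC_0(E^0)$ with $g(v)=1$ and $g(w)=0$. Moreover $|c|\le\|\partial\|$ and $\|\mu\|\le3\|\partial\|$.
\end{lemma}

\begin{proof}
A function vanishing at $v$ and $w$ is a product of two such functions, so $\partial$ annihilates it. If $v=w$ and $g(v)=1$, this gives $\partial(g)=\partial(g^2)=2\partial(g)$. If $v\ne w$, take $g$ as stated and $h$ with $h(v)=0$ and $h(w)=1$. Then $0=\partial(gh)=\partial(h)+\partial(g)$. In both cases $\partial-c(\theta-\theta')$ vanishes on $\rC_0(E^0)$. Lemma~\ref{L:functional} applies to its restriction to $\X(E)$. So it agrees with some $\partial_\mu$ on the generators, and hence everywhere.
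\end{proof}

\begin{theorem}\label{T:necessary}
Let $E$ and $F$ be topological graphs, and let $\gamma:\T(E)_+\to\T(F)_+$ be a bounded isomorphism. Then the map $\tau$ of Lemma~\ref{L:base} is a local conjugacy, and there is a kernel all of whose blocks are invertible. In particular, $\tau$ has a determinant.
\end{theorem}

\begin{proof}
Put $\theta_v(A)=\gamma(A)_0(v)$. This is an interior character in $\M(E)_v$, and it is weak-$*$ continuous in $v$. Composition with $\gamma$ maps the space $\Der(\theta_{v,0},\theta_{w,0})$ for $F$ bijectively onto $\Der(\theta_v,\theta_w)$, and takes $\theta_{v,0}-\theta_{w,0}$ to $\theta_v-\theta_w$. Divide by these two functionals. By Lemma~\ref{L:der}, we obtain a bounded invertible operator
\[ K_{v,w}:\ell^2(F^1_{v,w})\to\ell^2(E^1_{v,w}). \]
For $f\in F^1_{v,w}$, let $k(f,\cdot)$ be the image of the basis vector $1_f$, extended by zero to $s_E^{-1}(w)$. The derivation belonging to $1_f$ is $B\mapsto B_1(f)$. Hence
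\begin{equation}\label{E:kernel}
 \sum_e k(f,e)x(e)=\gamma(x)_1(f)-c(f)\big(\theta_{r(f)}(x)-\theta_{s(f)}(x)\big)
\end{equation}
for $x\in\X(E)$, where $|c(f)|\le\|\gamma\|$.

The right side of \eqref{E:kernel} is continuous in $f$. Indeed, near an edge with $r(f)\ne s(f)$ we have $c(f)=\gamma(g)_1(f)$ for one fixed $g$. At a loop, the bounded function $c$ is multiplied by a continuous function which vanishes there. Taking $x$ supported in a slice and equal to $1$ near a given edge, we see that $k$ is continuous on $Y$. It vanishes where $r(f)\ne r(e)$, and therefore off $R$.

So $k$ is a kernel, and $K_{v,w}$ is a direct sum of operators $\ell^2([e]_F)\to\ell^2([e]_E)$. Each summand is invertible, so $|[e]_F|=|[e]_E|$.
\end{proof}

\section{The converse}

In the lemmas of this section, $E^1$ and $F^1$ are $\sigma$-compact, and the base spaces are identified by a local conjugacy.

Let $P\subset E^1$ be compact and $O\subset F^1$ open. We say that the \emph{columns in $P$ of a kernel are independent on $O$} if, over each vertex, the restrictions of these columns to $O$ are linearly independent. We omit $O$ when it is $F^1$. By \eqref{E:near}, a non-zero minor which proves independence over one vertex does so over all nearby vertices. Thus independence is an open condition on the vertex. If it holds everywhere, compactness of $s(P)$ has three consequences. It holds on a relatively compact open subset of $O$. It survives small uniform perturbations of $k$. And there is $\kappa>0$ with $\|k\xi\|_2\ge\kappa\|\xi\|_2$ whenever $\xi$ is supported in a set $P\cap s^{-1}(v)$. The same terms and remarks apply to rows.

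\begin{lemma}\label{L:polar}
Suppose that there is a kernel $k$ whose columns over each vertex are linearly independent, and whose rows over each vertex are linearly independent. Then $\X(E)$ and $\X(F)$ are unitarily equivalent.
\end{lemma}

\begin{proof}
A kernel $b$ with compact support in $Y$ defines an adjointable operator $\X(E)\to\X(F)$ by $(bx)(f)=\sum_e b(f,e)x(e)$. It commutes with the left actions because $b$ vanishes off $R$.

Choose increasing sequences $\phi_n\in\rC_c(E^1)$ and $\psi_n\in\rC_c(F^1)$, with values in $[0,1]$ and eventually equal to $1$ on each compact set. Choosing them alternately, we arrange that the columns in $\supp\phi_n$ are independent on $\{\psi_n>0\}$, and the rows in $\supp\psi_n$ are independent on $\{\phi_{n+1}>0\}$. For positive numbers $\lambda_1,\mu_1,\lambda_2,\mu_2,\dots$, put
\[ g_n=\sum_{i\le n}\lambda_i\phi_i,\quad h_n=\sum_{i\le n}\mu_i\psi_i,\quad K_{2n-1}=h_nkg_n,\quad K_{2n}=h_nkg_{n+1}. \]
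There are $\kappa_j>0$, depending only on the numbers which occur in $K_j$, such that in every fibre
\[ \|K_{2n-1}\xi\|\ge\kappa_{2n-1}\|\phi_n\xi\|,\qquad \|K_{2n}^*\eta\|\ge\kappa_{2n}\|\psi_n\eta\|. \]
The difference $K_{j+1}-K_j$ is the next number in the list times an operator which is already determined. So we can choose the numbers in turn so that $K_j$ converges in norm to an operator $K$ with $\|K-K_j\|\le\kappa_j/j$ for all $j$.

If $K\xi=0$ in some fibre, then $\|\phi_n\xi\|\le\|\xi\|/(2n-1)$ for all $n$, so $\xi=0$. Likewise $K^*$ is injective in every fibre. Thus $K$ and $K^*$ have dense range in every fibre, and by a partition of unity they have dense range. Then $|K|x\mapsto Kx$ extends to a unitary, as in \cite[Proposition~3.8]{L}. It commutes with the left actions since $K$ and $K^*$ do.
\end{proof}

We construct such a kernel one slice at a time. Note that a continuous compactly supported function on a closed subset of $Y$ which vanishes off $R$ extends to a compactly supported kernel. To see this, extend it by zero to $Y\bsl R$ and apply Tietze's theorem.

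The first step uses general position where the multiplicity is small, and an unused row where it is large.

\begin{lemma}\label{L:perturb}
Let $c\in\{1,2\}$ and $\crit E<2c$. Let $k$ be a compactly supported kernel whose columns in a compact set $P$ are independent, and let $D\subset E^1$ be a compact slice. Call $e\in D$ \emph{bad} if the columns in $P\cup D$ over $s(e)$ are dependent. Suppose that
\[ m(e)\ge2\quad\text{and}\quad|[e]_E\bsl P|\ge c\qquad\text{for every bad }e. \]
Then an arbitrarily small compactly supported perturbation of $k$ makes the columns in $P\cup D$ independent. It can be confined to the columns in $W\bsl P$, where $W$ is any given neighbourhood of the bad edges.
\end{lemma}

\begin{proof}
The bad edges form a compact set $B$ disjoint from $P$. The displayed conditions are open. So we may assume that $W$ is an open slice, disjoint from $P$, on which they hold. Let $B'\subset W$ be a compact neighbourhood of $B$ in $D$. Small perturbations create no bad edges in $\ol{D\bsl B'}$. Choose a compact set $L\subset F^1$ containing all non-zero rows of $k$, and put
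\[ T=\{e\in B':m(e)\le\wdt(L)+8\}. \]
This is a compact set of critical edges, so $\dim T<2c$.

Let $e\in T$. The columns in $P\cap[e]_E$ span a subspace of codimension at least $c$ in $\ell^2([e]_F)$. So there are $f_1,\dots,f_c\in[e]_F$ such that $1_{f_1},\dots,1_{f_c}$ and the columns in $P$ over $s(e)$ are independent. Invert a corresponding non-singular submatrix and use \eqref{E:near}. For $u$ near $s(e)$ we obtain linear maps $\Lambda_u$, from functions on $s_F^{-1}(u)$ to $\bC^c$, which annihilate the columns in $P$ and take the $1_{f_i(u)}$ to the standard basis. They involve finitely many rows, with coefficients continuous in $u$.

These neighbourhoods, lifted to $W$, cover $T$. Take $T_j\subset N_j\subset W$ as in (F1). For each $j$ in turn, add $\sum_i b_i(u)1_{f_i(u)}$ to the column $e(u)$, where $b=(b_i)$ is small and supported in $s(N_j)$. This adds $b(u)$ to the value of $\Lambda_u$ on that column. By (F2) we can make this value non-zero throughout $T_j$, and then no edge of $T_j$ is bad. We take each perturbation small enough to preserve what the earlier ones achieved.

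The edges which are now bad form a compact set $B''\subset B'\bsl T$. The supports of the perturbations contain at most $4c\le8$ entries of each column. Hence every column $e\in B''$ meets the open set $\Omega$ of pairs $(f,e)\in R$ which have $f\notin L$ and $e\in W$, and lie outside those supports. Add a small function $\eta\ge0$ in $\rC_c(\Omega)$ which is non-zero somewhere in each column of $B''$. A column changed by $\eta$ has a non-zero entry in a row where all columns in $P$ vanish, so it is not bad. The other columns were not bad before.
\end{proof}

\begin{lemma}\label{L:one}
If $\crit E\le1$, then the local conjugacy has a determinant.
\end{lemma}

\begin{proof}
Suppose that $k$ is a compactly supported kernel whose columns in a compact set $P$ are independent, and that $k(f,e)>0$ whenever $e\in P$, $m(e)=1$ and $f\sim e$. Let $D$ be a compact slice. On the compact set $D\cap\{m=1\}$, the unique edge $f\sim e$ of $F$ depends continuously on $e$. By Tietze's theorem we can make $k(f,e)$ positive there without changing the columns in $P$. Lemma~\ref{L:perturb}, with $c=1$ and $W=\{m\ge2\}$, then gives both properties on $P\cup D$.

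Repeat this along a sequence of compact slices whose interiors cover $E^1$. We obtain a kernel with independent columns. Its finite blocks are square, hence invertible, so $\Delta_k/|\Delta_k|$ is a determinant.
\end{proof}

For the next two lemmas, suppose that $\crit E\le3$ and fix a determinant $d$. A kernel $k$ is a \emph{frame on $P$} if its columns in $P$ are independent and $\Delta_k(\pi)/d(\pi)>0$ for each matching $\pi$ whose edges $e_j$ all lie in $P$. When $P$ is compact, we also require $k$ to have compact support. To \emph{extend} a frame is to enlarge $P$ without changing the columns in $P$. General position now handles every column except the last one in a finite block, and $d$ tells us how to choose that one.

\begin{lemma}\label{L:columns}
A frame $k$ on a compact set $P$ extends to a frame on $P\cup D$, for every compact slice $D$. Hence it extends to a frame on $E^1$.
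\end{lemma}

\begin{proof}
Let $S=\{e\in D:[e]_E\subset P\cup D\}$. This set is compact, because having an equivalent edge outside $P\cup D$ is an open condition. For $e\in S$ and a kernel $b$ which agrees with $k$ on the columns in $P$, put
\[ J_b(e)=\Delta_b(\pi)/d(\pi), \]
where $\pi$ is a matching of the class of $e$. By (D1) the choice of $\pi$ is immaterial. If $e\in S\cap P$, then $[e]_E\subset P$ and $J_b(e)>0$. If $e\in S\bsl P$, then the rest of $[e]_E$ lies in $P$, and $J_b(e)$ is a fixed non-zero linear functional of the column $e$ of $b$.

The function $J_b$ need not be continuous. We claim that every net $e_\lambda\to e$ in $S$ has a subnet along which
\begin{equation}\label{E:phase}
 J_b(e_\lambda)\to pJ_b(e)\quad\text{for some }p>0.
\end{equation}
Put $u_\lambda=s(e_\lambda)$. By \eqref{E:near}, we may assume that $[e_\lambda]_E=\{e'(u_\lambda):e'\in Z\}$ for one finite set $Z\subset P\cup D$ over $s(e)$, which contains $e$. If $e''\in E^1$ is equivalent to an edge of $Z$, then eventually $e''(u_\lambda)\in[e_\lambda]_E$. As $E^1$ is Hausdorff, this forces $e''\in Z$. So there is a matching $\pi$ whose edges in $E$ are exactly $Z$. Since $|[e_\lambda]_F|=|Z|$, the set $\pi(u_\lambda)$ is eventually a matching of the class of $e_\lambda$. By (D3), $J_b(e_\lambda)\to\Delta_b(\pi)/d(\pi)$. By (D2) this limit is a product over the classes in $Z$. The class of $e$ contributes $J_b(e)$. The others lie in $P$ and contribute positive factors. This proves \eqref{E:phase}.

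It follows that $\{\re J_b>0\}$ is open in $S$ and that $\arg J_b$ is continuous on it. Each point of $S$ lies in this set for some compactly supported $b$. Take a finite cover given by kernels $b_i$, and functions $\phi_i\ge0$ in $\rC_c(E^1)$ which restrict to a subordinate partition of unity on $S$. Put
\[ b(f,e)=k(f,e)+\sum_i\phi_i(e)\big(b_i(f,e)-k(f,e)\big). \]
By linearity in the column $e$, we have $\re J_b>0$ on $S$. Extend $\arg J_b$ to a continuous real function $\omega$ on $E^1$ which vanishes on $P$, and multiply each column $e$ of $b$ by $\exp(-i\omega(e))$. Now $J_b>0$ on $S$.

No edge of $S$ is bad for $b$. An edge of $D\bsl(P\cup S)$ has at least two edges of its class in $E^1\bsl P$. So Lemma~\ref{L:perturb}, with $c=2$ and $W=E^1\bsl S$, yields a frame on $P\cup D$. The last assertion follows by repeating this along compact slices whose interiors cover $E^1$.
\end{proof}

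In an infinite block, independence of the columns does not imply independence of the rows. We correct the rows by adding columns, and we add so few that no finite block is completed.

\begin{lemma}\label{L:rows}
Let $k$ be a frame on a compact set $P$, and let $Q\subset F^1$ be compact. Then $k$ extends to a frame on a compact set $P'$ whose rows in $Q$ are independent on $\inter P'$.
\end{lemma}

\begin{proof}
By induction we may assume that $Q=Q_0\cup D$, where $D$ is a compact slice and the rows in the compact set $Q_0$ are independent on $\inter P$. Say that a set $P'\supset P$ \emph{settles} $f\in D$ if the rows in $Q$ over $s(f)$ are independent on $\inter P'$. The unsettled edges form a compact set disjoint from $Q_0$.

We use the following selection twice. Let $T\subset D$ be a compact set of critical edges. Suppose that for each $f\in T$ we have an edge $e_f\in E^1$ over $s(f)$ and a small open neighbourhood $V_f$ of $s(f)$. Apply (F1) to $s(T)$ and lift the sets $N_j$. This gives a compact set $\Sigma\subset\bigcup e_f(V_f)$ with $\wdt(\Sigma)\le4$, such that each $u\in s(T)$ lies in some $V_f$ with $e_f(u)\in\inter\Sigma$.

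First extend $k$ to a frame on $E^1$. Let $f$ be unsettled and of finite multiplicity. On $\inter P$, its row is a unique combination of the rows in $Q_0$. Since the block of $f$ is invertible, this relation fails in some column $e_f$. The resulting minor remains non-zero nearby. So for $u\in s(D)$ near $s(f)$, the edge $f(u)$ is settled as soon as $e_f(u)\in\inter P'$. By compactness we may enlarge $P$ so that it settles all edges of multiplicity one. Then put $N=\wdt(P)+9$. Apply the selection to the unsettled edges with $m\le N$. We obtain a compact set $P_1\supset P$ with $\wdt(P_1)\le\wdt(P)+4$, such that $m>N$ on the set $B$ of edges not settled by $P_1$.

Each $f\in B$ has an equivalent edge in $E^1\bsl P_1$. So there is a compact set $\Sigma'\subset E^1\bsl P_1$ whose interior meets the class of every $f\in B$. Put $N'=N+\wdt(\Sigma')$. The selection gives a compact set $\Sigma_1\subset\{m>N\}\bsl P_1$ of width at most $4$, whose interior meets the class of every $f\in B$ with $m(f)\le N'$. The edges of $B$ whose classes miss $\inter\Sigma_1$ form a compact subset of $\{m>N'\}$. Choose a compact set $\Sigma_2\subset\Sigma'\cap\{m>N'\}$ whose interior meets their classes, and put $\Sigma=\Sigma_1\cup\Sigma_2$. Then
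\begin{equation}\label{E:room}
 |[e]_E\bsl(P_1\cup\Sigma)|\ge2\quad\text{for }e\in\Sigma.
\end{equation}
Indeed, if $N<m(e)\le N'$, the class misses $\Sigma_2$ and has at most $N-1$ edges in $P_1\cup\Sigma$. If $m(e)>N'$, it has at most $N'-1$ edges there.

Choose $b\ge0$ in $\rC_c(R)$ which vanishes on the rows in $Q_0$, and such that each $f\in B$ has $b(f,e)>0$ for some $e\in\inter\Sigma$. Take a compactly supported kernel equal to $k$ on the columns in $P_1$ and to $b$ on those in $\Sigma$. For this kernel, $P'=P_1\cup\Sigma$ settles every edge of $D$. By \eqref{E:room}, we can apply Lemma~\ref{L:perturb} with $c=2$ to finitely many slices with union $\Sigma$. This makes the columns in $P'$ independent without changing those in $P_1$. If the perturbations are small, the rows in $Q$ remain independent on $\inter P'$. By \eqref{E:room} again, $[e]_E\subset P'$ implies $[e]_E\subset P_1$. So the result is a frame on $P'$.
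\end{proof}

We can now prove the classification.

\begin{theorem}\label{T:main}
Let $E$ and $F$ be topological graphs with $\sigma$-compact edge spaces. Suppose that $\dim E^0\le3$, or more generally that $\crit E\le3$. Then the following are equivalent:
\begin{enumerate}[\em(i)]
\item $\T(E)_+$ and $\T(F)_+$ are isomorphic as Banach algebras;
\item there is a local conjugacy of $E$ and $F$ which has a determinant;
\item $\T(E)_+$ and $\T(F)_+$ are completely isometrically isomorphic.
\end{enumerate}
If $\dim E^0\le1$, or more generally $\crit E\le1$, they hold if and only if $E$ and $F$ are locally conjugate. If one of the range maps is proper, they hold if and only if the tensor algebras are algebraically isomorphic.
\end{theorem}

\begin{proof}
Clearly (iii) implies (i), and (i) implies (ii) by Theorem~\ref{T:necessary}. Assume (ii). Choose increasing compact sets $Q_n$ with union $F^1$. Starting from the empty set, apply Lemmas~\ref{L:columns} and~\ref{L:rows} alternately. We obtain increasing compact sets $P_n$ whose interiors cover $E^1$, and frames on $P_n$, each extending the previous one, whose rows in $Q_n$ are independent on $\inter P_n$. Together they define a kernel with independent columns and independent rows. By Lemma~\ref{L:polar} the correspondences are unitarily equivalent, which gives (iii). The last two assertions follow from Lemma~\ref{L:one} and Theorem~\ref{T:auto}.
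\end{proof}

In particular, if every edge has multiplicity one or infinity, then local conjugacy is a complete invariant over any base space.

\section{Examples}\label{S:examples}

We show that each hypothesis of Theorem~\ref{T:main} is needed. That local conjugacy is insufficient in dimension two is already known from \cite{B}; see also \cite{FNS,Ket} for the role of coverings. We need the following form of this fact.

\begin{example}\label{X:double}
Let $U$ be open in a locally compact Hausdorff space $X$, and let $p:\tilde U\to U$ be a double covering. Put $E=(X,\tilde U,p,p)$, and define $F$ in the same way from the trivial double covering. The identity is a local conjugacy. Suppose that the tensor algebras are isomorphic as Banach algebras. By Theorem~\ref{T:necessary}, some local conjugacy has a determinant $d$. For $e\in\tilde U$, let $e'$ be the other point of its fibre. Let $g(e)$ be the value of $d$ on the matching which pairs $e$ with the first sheet of $F^1$ and $e'$ with the second. Then
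\begin{equation}\label{E:odd}
 g:\tilde U\to\bT\text{ is continuous and }g(e')=-g(e).
\end{equation}
So $p$ is pulled back by $g^2$ from the connected double covering of the circle. If $U$ is a connected manifold, the homomorphism $H_1(U)\to\bZ/2$ which defines $p$ therefore lifts to $\bZ$. This fails for $S^2\to\bR P^2$.
\end{example}

\begin{example}
A determinant does not suffice in dimension four. Let the base be $\bR P^4$, let $E^1$ consist of two copies of $S^4$, let $F^1$ consist of four copies of $\bR P^4$, and let $r=s$ be the covering maps. The monodromy of $E^1$ is the even permutation $(12)(34)$, so the identity has a determinant. If the tensor algebras were algebraically isomorphic, Theorems~\ref{T:auto} and~\ref{T:necessary} would give a kernel trivializing the vector bundle with fibres $\ell^2(s_E^{-1}(v))$. This bundle is $\bC^2\oplus L\oplus L$, where $L$ is the complexified tautological line bundle. Its second Chern class $c_1(L)^2$ reduces modulo $2$ to the non-zero element of $H^4(\bR P^4;\bZ/2)$. So it is not trivial.
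\end{example}

\begin{example}
Without $\sigma$-compactness, local conjugacy does not suffice even in dimension zero. Let $(A_\alpha)_{\alpha<\mathfrak c}$ be infinite subsets of $\bN$ with pairwise finite intersections, and let $(g_\alpha)_{\alpha<\mathfrak c}$ list all functions $\bN\to\bT$. Choose $c_\alpha:A_\alpha\to\{\pm1\}$ so that $c_\alpha g_\alpha$ has no limit along $A_\alpha$. Let $U$ be the Mr\'owka space, obtained from $\bN$ by adding for each $\alpha$ a point $q_\alpha$ which compactifies $A_\alpha$. Its one point compactification $X$ has dimension zero. Topologize $\tilde U=U\times\{\pm1\}$ so that $(q_\alpha,t)$ compactifies $\{(n,tc_\alpha(n)):n\in A_\alpha\}$. This is a double covering of $U$. If $g$ satisfied \eqref{E:odd}, then $g(\cdot,1)|_{\bN}=g_\alpha$ for some $\alpha$, and $c_\alpha g_\alpha$ would converge to $g(q_\alpha,1)$. So the algebras of Example~\ref{X:double} are not isomorphic as Banach algebras.
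\end{example}

\begin{example}
Without properness, algebraic isomorphism does not imply local conjugacy. Let $E$ have three vertices $u,v,w$, with countably infinitely many edges from $u$ to $v$ and from $v$ to $w$. Let $F$ have one further edge, from $u$ to $w$. With $H=\ell^2$, we have as vector spaces
\[ \T(E)_+=\bC^3\oplus H\oplus H\oplus(H\otimes H). \]
In $\T(F)_+$ the last summand is replaced by $(H\otimes H)\oplus\bC$. Products of the two copies of $H$ span only the algebraic tensor product, which has infinite codimension in $H\otimes H$. So there is a linear bijection $H\otimes H\to(H\otimes H)\oplus\bC$ fixing all these products. Together with the identity on the other summands, it is an algebra isomorphism. Thus the automatic continuity theorem of \cite{KK} does not extend to all countable graphs. The example also shows that the statement on loop-free graphs in \cite[Corollary~2.16, arXiv version]{KK} needs a finiteness assumption.
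\end{example}

\section{Manifolds}

Manifolds are second countable and have no boundary. On a surface, we can construct a determinant by pairing the edges discontinuously and then correcting the signs.

\begin{lemma}\label{L:surface}
Let $E^0=F^0$ be a connected surface which is non-compact or orientable. Suppose that $E^1$ is $\sigma$-compact and that the identity is a local conjugacy. Then it has a determinant.
\end{lemma}

\begin{proof}
Give $E^0$ a piecewise linear structure and lift it to $E^1$. Choose a local orientation at each point of $E^0$, coming from a global one if $E^0$ is compact, and lift these too. A compact component of $E^1$ can occur only if $E^0$ is compact, and it is then oriented.

\smallskip\noindent\emph{Step 1: pairing the edges.}
We construct a locally finite cover of $E^1$ by triangles $\sigma_1,\sigma_2,\dots$, which are slices with disjoint interiors, and continuous maps $\beta_i:\sigma_i\to F^1$ with $\beta_i(e)\sim e$. They will combine to an injective map $\beta$ on $\bigcup\inter\sigma_i$.

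Triangulate $E^1$ by slices, and treat the triangles one at a time. Suppose that $\sigma_1,\dots,\sigma_n$ subdivide those already treated, and let $D$ be the next. For $e\in D$, choose a set $\Phi\subset[e]_F$ with $\min(m(e),n+1)$ elements. Choose a neighbourhood $V$ of $s(e)$ over which the edges $f(u)$, $f\in\Phi$, are distinct and equivalent to $e(u)$. If $V$ is small, then whenever $\beta_i(\sigma_i)$ meets $f(V)$, with $i\le n$ and $f\in\Phi$, we have $f=\beta_i(e_i)$ for an edge $e_i\in[e]_E$ with $\sigma_i\cap s^{-1}(V)\subset e_i(V)$.

Subdivide $D$ so that each small triangle $\sigma$ lies in one of the sets $e(V)$, and $s(\inter\sigma)$ lies in the interior or the complement of each $s(\sigma_i)$, $i\le n$. Call $f\in\Phi$ occupied if $f(s(\inter\sigma))$ meets some $\beta_i(\sigma_i)$. Different occupied edges give different indices $i$. Since the triangles have disjoint interiors, they also give different edges $e_i\in[e]_E\bsl\{e\}$. So some $f\in\Phi$ is unoccupied, and we map $\sigma$ by $e(u)\mapsto f(u)$.

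\smallskip\noindent\emph{Step 2: the signs.}
Divide $\Gamma=\bigcup\partial\sigma_i$ into a locally finite set of nodes and open arcs, so that each arc $\alpha$ separates two fixed triangles $\sigma_i,\sigma_j$. Let $l(\alpha)=\max(i,j)$. Subdividing further, we may assume that $s(\alpha)$ is contained in or disjoint from $s(\partial\sigma_l)$ for each $l\le l(\alpha)$. Take $e\in\alpha$, and let $I$ be the finite set of edges over $s(e)$ in the interior of $\sigma_1\cup\dots\cup\sigma_{l(\alpha)}$. The limits of $\beta$ from the two sides of $s(\alpha)$ are injections $\beta_\pm:I\to F^1$. Put $\eps(\alpha)=-1$ if $e$ lies on a cycle of even length of the partial bijection $\beta_+^{-1}\beta_-$ of $I$, and $\eps(\alpha)=1$ otherwise. This does not depend on $e$, since two lifts of the connected set $s(\alpha)$ are equal or disjoint.

Let $\pi=\{(f_j,e_j)\}$ be a matching over $v$. For $u$ near $v$ and off the finite polygonal graph $\Gamma_\pi$ where some $e_j(u)\in\Gamma$, the map $\beta$ takes $\{e_j(u)\}$ onto $\{f_j(u)\}$. Let $\sgn_\pi(u)$ be the sign of the resulting permutation. At all but finitely many points $u\in\Gamma_\pi$,
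\begin{equation}\label{E:jump}
 \sgn_\pi\text{ jumps by the factor }\prod\{\eps(\alpha):\alpha\text{ contains some }e_j(u)\}.
\end{equation}
Indeed, the jump is the sign of the permutation $\beta_+^{-1}\beta_-$ of $\{e_j(u)\}$. The edges of a non-trivial cycle lie on arcs with distinct values of $l(\alpha)$. Only for the largest value does $I$ contain the whole cycle. So the sign of each cycle is counted exactly once.

\smallskip\noindent\emph{Step 3: cancelling the signs.}
Call a node odd if an odd number of arcs with $\eps=-1$ end there, and let $O$ be the set of odd nodes. Each compact component of $E^1$ contains an even number of them, since each arc has two ends. So does each finite class, as we see by applying \eqref{E:jump} around a small circle about its vertex. Pair off the odd nodes within each compact component, and separately within each finite class. The union of two partial pairings has no odd cycle. So there is a function $\nu:O\to\{\pm1\}$ whose sum over each compact component and each finite class is zero.

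Cut the trivial complex line bundle along the arcs and reglue it with the signs $\eps$. This gives a line bundle on $E^1\bsl O$ with trivial square. Every component of $E^1\bsl O$ is non-compact or orientable, so $H^2(E^1\bsl O;\bZ)$ is torsion free and the bundle is trivial. A unit section is a function $g:E^1\bsl\Gamma\to\bT$ which jumps by $\eps(\alpha)$ across each arc. Its square extends continuously to $E^1\bsl O$, with an odd winding number $\nu_0(e)$ about each $e\in O$. These numbers sum to zero on each compact component. In the exact sequence
\[ H^1(E^1\bsl O;\bZ)\to\bZ^O\to H^2(E^1;\bZ), \]
the first map takes winding numbers and the second takes sums over the compact components. So some continuous function $E^1\bsl O\to\bT$ has winding numbers $(\nu-\nu_0)/2$. Multiplying $g$ by it, we may assume that $\nu_0=\nu$.

For a matching $\pi$ over $v$, put
\[ G_\pi(u)=\sgn_\pi(u)\prod_j g(e_j(u)). \]
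By \eqref{E:jump}, this extends continuously to a punctured disc about $v$, and its winding number is zero by the choice of $\nu$. Suppose that $\pi$ matches a single class. If the class has no odd node, then $G_\pi^2$ extends continuously to $v$, and hence so does $G_\pi$. Otherwise choose an odd node $e$ in the class and write $G_\pi=\exp(i\omega)$ on the punctured disc. Multiply $g$ by $\exp(-i\chi\cdot(\omega\circ s))$, where $\chi$ is a bump function equal to $1$ near $e$. Do this for all such classes, with disjoint, locally finite supports. Each factor is continuous except at its own node. So now every $G_\pi$ extends continuously to a neighbourhood of its vertex.

Define $d(\pi)=G_\pi(v)$. Properties (D1) and (D2) are immediate. If $\pi(u)$ is a matching, then $G_{\pi(u)}=G_\pi$ near $u$. So $d(\pi(u))=G_\pi(u)$, which gives (D3).
\end{proof}

\begin{theorem}\label{T:manifold}
For a connected manifold $M$, the following are equivalent:
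\begin{enumerate}[\em(i)]
\item any two locally conjugate graphs with base $M$ and $\sigma$-compact edge spaces have tensor algebras which are isomorphic as Banach algebras;
\item any two such graphs have completely isometrically isomorphic tensor algebras;
\item $\dim M\le2$, and $M$ is not a closed non-orientable surface.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{T:main} and Lemma~\ref{L:surface} show that (iii) implies (ii), and (ii) clearly implies (i). Suppose that (iii) fails. By Example~\ref{X:double}, it suffices to find a connected open set $U\subset M$ and a homomorphism $H_1(U)\to\bZ/2$ which does not lift to $\bZ$.

If $M$ is a closed non-orientable surface, take $U=M$, since $H_1(M)$ has a direct summand $\bZ/2$. If $n=\dim M\ge3$, let $\Sigma\subset S^3$ be a triadic solenoid. Then $U=(S^3\bsl\Sigma)\times\bR^{n-3}$ embeds as an open subset of $\bR^n$, and so of $M$. By Alexander duality, $U$ is connected and $H_1(U)\cong\check H^1(\Sigma)\cong\bZ[1/3]$. This group maps onto $\bZ/2$, but has no non-zero homomorphism to $\bZ$.
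\end{proof}

\end{document}
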